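\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Optimal asymmetric $M\to N$ quantum cloning from an integrable Richardson-Gaudin model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the optimal trade-off between the single-copy fidelities of a universal quantum cloner with $M$ inputs and $N$ outputs, for all $M<N$ and in every dimension $d$. Beyond $M=1$ and $M=N-1$, no efficient solution was expected to exist. The best weighted fidelity is expressed through $N$ occupation probabilities of an integrable spin-$\frac12$ model. These obey $N$ quadratic equations and give the amplitudes of the optimal cloner as determinants. Although the equations have exponentially many solutions, the relevant one is singled out by a convex least-action principle for $N$ particles on a line. The trade-off can then be computed to precision $\epsilon$ by a deterministic classical algorithm, in time polynomial in $N$, $d$ and $\log(1/\epsilon)$.
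\end{abstract}

\section{Introduction}

Universal cloners are quantum channels which turn $M$ copies of an unknown pure state of a $d$-level system into $N>M$ approximate copies, with a quality that does not depend on the state \cite{buzek,gisin,werner,keyl,scarani}. The outputs can be equally good, as in symmetric cloners, or have $N$ different fidelities, as in asymmetric ones. The optimal symmetric cloner has long been known for all $M$, $N$ and $d$. In the asymmetric problem the answer is a whole surface of trade-offs, which sets the exact limit on how the information in $M$ copies can be shared among $N$ receivers.

In this work we find this surface, for single-copy fidelities and arbitrary $M$, $N$ and $d$. Early results covered two or three outputs, or outputs divided into two groups of equal quality \cite{cerf,iblisdir1,iblisdir2}. The cases $M=1$ and $M=N-1$ were solved by Kay, Kaszlikowski and Ramanathan \cite{kay1,kay2,kay3}, and the $1\to N$ region was further described in Refs.~\cite{studzinski,nechita}.

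The closest earlier work is Ref.~\cite{kay3}. There Kay reduced the general problem to an optimisation over $\binom NM$ amplitudes. He found that for $1<M<N-1$ these can no longer be eliminated as in the solved cases, and argued that no efficient solution should be expected unless $\mathrm P=\mathrm{NP}$. Linear and semidefinite programming have since been applied to small instances \cite{grinko,hettel}. For qubits, the recent quantum algorithm for bipartite Heisenberg antiferromagnets \cite{bravyi} yields the optimal weighted fidelity in time polynomial in $N$ and $1/\epsilon$. Here we obtain an exact solution in every dimension, together with a classical algorithm which is polynomial in $\log(1/\epsilon)$.

The solution rests on two observations. First, Kay's eigenvalue problem is an integrable Richardson-Gaudin (RG) model of spins $\frac12$, whatever the value of $d$. The dimension only sets a magnetic field. The conserved charges of spin-$\frac12$ RG models are known to obey quadratic equations \cite{babelon,faribault,claeys1}, which can be combined with the Hellmann-Feynman theorem to obtain expectation values \cite{claeys2}. This alone does not solve the problem, since the equations describe all $\binom NM$ eigenstates at once. The second observation is that, for the one eigenstate we need, they imply the Hamilton-Jacobi equation of a \emph{convex} variational problem.

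Section \ref{sec:cloners} recalls the cloning problem and the known cases, and Section \ref{sec:RG} gives the general solution. Section \ref{sec:method} presents the variational principle and the algorithm, followed by conclusions in Section \ref{sec:concl}. All proofs are given in the appendices.

\section{Universal cloners}
\label{sec:cloners}

\emph{Fidelities and weights.} -- Fix $d\geq2$ and $1\leq M<N$, and write $\theta=d-1$. A cloner is a channel $\mathcal E$ from the symmetric subspace $\Sym^M(\mathbb C^d)$ to $(\mathbb C^d)^{\otimes N}$. With $\mathcal E_j$ its marginal on output $j$, the single-copy fidelities are the Haar averages
\begin{equation}
F_j=\int d\psi\;\langle\psi|\,\mathcal E_j\big(|\psi\rangle\langle\psi|^{\otimes M}\big)|\psi\rangle,\qquad j=1\dots N.
\end{equation}
Averaging $\mathcal E$ over $U(d)$ makes the integrand constant, so the worst-case problem is the same. We call $f\in\mathbb R^N$ \emph{attainable} if some cloner has $F_j\geq f_j$ for all $j$. The attainable vectors form a closed convex set, and $f$ belongs to it exactly when $a\cdot f\leq h(a)$ for all weights $a_1,\dots,a_N\geq0$, where
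\begin{equation}
h(a)=\max_{\mathcal E}\sum_{j=1}^Na_jF_j .
\end{equation}
The problem is therefore to find $h$. This function is symmetric and satisfies $|h(a)-h(a')|\leq\sum_j|a_j-a'_j|$, so it suffices to treat $a_1>\dots>a_N>0$. The known cases include the following.
\begin{itemize}
\item Equal weights \cite{werner,keyl}, where
\begin{equation}\label{eq:sym}
F_j=\frac{M+1+\theta M/N}{M+d}.
\end{equation}
\item A single input \cite{kay1,kay2}, where $h=(\lambda+\sum_ja_j)/(d+1)$ and $\lambda$ is the largest root of
\begin{equation}\label{eq:M1}
\sum_{j=1}^N\frac{a_j}{\lambda-\theta a_j}=1 .
\end{equation}
\item A single additional output, $M=N-1$ \cite{kay2,kay3}, which also reduces to $N$ amplitudes.
\end{itemize}

\emph{The general eigenvalue problem.} -- Label basis vectors by the subsets $I\subset\{1,\dots,N\}$ of size $M$, viewed as configurations of $N$ spins $\frac12$ with $M$ spins up. With $n_j=S_j^z+\frac12$, define on this space
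\begin{equation}\label{eq:K}
K=(M+\theta)\sum_{j=1}^Na_jn_j+\sum_{j\neq k}a_jS_j^+S_k^- .
\end{equation}
This matrix is nonnegative and irreducible, with positive diagonal. It therefore has a simple Perron eigenvalue $\lambda$ and a positive eigenvector $\beta$, which we normalise by $\sum_I\beta_I=1$. Then
\begin{equation}\label{eq:hlambda}
h(a)=\frac{\lambda+\sum_ja_j}{M+d},
\end{equation}
and the optimum is reached by the isometry
\begin{equation}\label{eq:cloner}
|\psi\rangle^{\otimes M}\ \longmapsto\ \mathrm{const}\times\sum_{|I|=M}\beta_I\;|\psi\rangle^{\otimes M}_I\otimes|\Omega\rangle_{I^c,\,\mathrm{anc}} .
\end{equation}
Here the inputs are placed on the outputs in $I$. The state $|\Omega\rangle$ is maximally entangled between the symmetric subspace of the other $N-M$ outputs and an ancilla, which is discarded. This reduction is due to Refs.~\cite{kay2,kay3}, and a short proof is included in Appendix \ref{app:reduction}.

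\section{Richardson-Gaudin cloners}
\label{sec:RG}

Write $\bar n_j=1-n_j$, and introduce the operators
\begin{align}
Q_j&=\theta n_j+\sum_{k\neq j}\frac{G_{jk}}{a_j-a_k},\label{eq:Q}\\
G_{jk}&=a_j\big(S_j^+S_k^--\bar n_jn_k\big)+a_k\big(S_k^+S_j^--n_j\bar n_k\big).\nonumber
\end{align}
Since $G_{jk}=G_{kj}$ and $\sum_kn_k=M$, they satisfy
\begin{equation}\label{eq:KQ}
K=M\sum_ja_j+\sum_ja_jQ_j .
\end{equation}
Now set $x_j=\log a_j$ and $x_{jk}=x_j-x_k$, and let $\Gamma$ be diagonal with entries $\prod_{j\in I}\sqrt{a_j}$. Conjugation by $\Gamma$ turns $a_jS_j^+S_k^-$ into $\sqrt{a_ja_k}\,S_j^+S_k^-$, so that $\hat Q_j=\Gamma^{-1}Q_j\Gamma$ is Hermitian,
\begin{equation}\label{eq:Qhat}
\hat Q_j=\Big(\theta+\frac N2\Big)n_j-\frac M2+\sum_{k\neq j}\left[\frac{S_j^xS_k^x+S_j^yS_k^y}{\sinh(x_{jk}/2)}+\coth(x_{jk}/2)\Big(S_j^zS_k^z-\frac14\Big)\right].
\end{equation}
Up to additive constants these are the charges of the hyperbolic RG model. They commute with each other for any distinct real $x_j$ and any common coefficient of $n_j$ \cite{gaudin,dukelsky,amico}. This is the only result on integrable models that we use without proof. As $\lambda$ is simple, $\beta$ is an eigenvector of every $Q_j$.

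The eigenvalues have a direct meaning. Regard $\beta$ itself, rather than its square, as a probability distribution, and let
\begin{equation}
\pi_j=\sum_{I\ni j}\beta_I,\qquad 0\leq\pi_j\leq1,\qquad\sum_j\pi_j=M,
\end{equation}
be the probability that site $j$ is occupied. The columns of each $G_{jk}$ sum to zero, so summing the components of $Q_j\beta$ gives $Q_j\beta=\theta\pi_j\beta$. Eqs.~(\ref{eq:hlambda}) and (\ref{eq:KQ}) then yield the optimal weighted fidelity
\begin{equation}\label{eq:h}
h(a)=\sum_{j=1}^Na_j\,\frac{M+1+\theta\pi_j}{M+d}.
\end{equation}
In Appendix \ref{app:occupations} we prove that these probabilities are ordered, $\pi_1\geq\dots\geq\pi_N$, and obey the closed equations
\begin{equation}\label{eq:quad}
\theta\pi_j(1-\pi_j)+(N-M)\pi_j=\sum_{k\neq j}\frac{a_j(\pi_j-\pi_k)}{a_j-a_k},\qquad j=1\dots N.
\end{equation}
We also prove there that they fix all $\binom NM$ amplitudes of the optimal cloner (\ref{eq:cloner}),
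\begin{equation}\label{eq:det}
\beta_I=\frac1{\theta(\theta+1)\cdots(\theta+M-1)}\,
\frac{\det\big[(\theta\pi_j+m)\,a_j^m\big]_{j\in I,\ 0\leq m<M}}{\det\big[a_j^m\big]_{j\in I,\ 0\leq m<M}} .
\end{equation}
Eqs.~(\ref{eq:quad}) and (\ref{eq:det}) are versions of the eigenvalue-based equations and determinant overlaps known for RG models \cite{babelon,faribault,claeys1,schuricht}. Our derivation does not need the Bethe ansatz.

\emph{Connection to pairing and central spin models.} -- After conjugation by $\Gamma$, the operator $K$ is a separable pairing Hamiltonian of $p_x+ip_y$ type \cite{ibanez,rombouts}. For $d=2$ there is a second interpretation. The operator $B_j^\dagger B_j$ of Appendix \ref{app:reduction} equals $M/2-2\,\mathbf S_0\cdot\mathbf S_j$ after a spin flip of the input, with $\mathbf S_0$ of length $M/2$. The antiferromagnetic central spin model $\sum_ja_j\,\mathbf S_0\cdot\mathbf S_j$ thus has ground-state energy $-\frac14\sum_ja_j(M+2\pi_j)$.

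\emph{Specific limits and symmetries.} -- The probabilities are analytic in the positive weights, so Eq.~(\ref{eq:h}) remains valid when weights coincide. Equal weights give $\pi_j=M/N$ and return Eq.~(\ref{eq:sym}). For $M=1$ the eigenvalue equation reads $\pi_j=a_j/(\lambda-\theta a_j)$, which returns Eq.~(\ref{eq:M1}). When all ratios $a_j/a_{j+1}$ tend to infinity, $\pi_j$ tends to $1$ for $j\leq M$ and to $0$ otherwise, and the inputs are passed to the $M$ most important receivers.

\section{Solution method}
\label{sec:method}

\subsection{Occupation probabilities}

Every joint eigenvector of the charges provides a different real solution of Eq.~(\ref{eq:quad}) with $\sum_j\pi_j=M$ (Appendix \ref{app:occupations}). There are thus at least $\binom NM$ solutions, and the correct one has to be identified.

Consider $N$ particles in the chamber $\mathcal W=\{x:x_1>\dots>x_N\}$, and define
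\begin{align}
U(x)&=\sum_{j<k}\frac1{4\sinh^2(x_{jk}/2)},\qquad
\rho_j(x)=\frac12\sum_{k\neq j}\coth(x_{jk}/2),\\
v_j&=\frac{N+1}2-j+\begin{cases}\theta,&j\leq M,\\0,&j>M.\end{cases}
\end{align}
To a locally absolutely continuous path $Y:[0,\infty)\to\mathcal W$ we assign the action
\begin{equation}\label{eq:action}
\mathcal A[Y]=\int_0^\infty\Big(\frac12\big|\dot Y(t)-v\big|^2+U\big(Y(t)\big)\Big)dt .
\end{equation}
Since $1/\sinh^2$ is convex on the positive axis, $\mathcal A$ is a convex functional of the path. The following statement is proved in Appendix \ref{app:action}.

\emph{Among the paths starting at $x=(\log a_1,\dots,\log a_N)$, the action has a unique minimiser $X$. If $W(x)=\mathcal A[X]$ denotes the minimum, the occupation probabilities of the optimal cloner are}
\begin{equation}\label{eq:main}
\theta\pi_j=\dot X_j(0)-\rho_j(x)=v_j-\rho_j(x)-\frac{\partial W}{\partial x_j}.
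\end{equation}
Together with Eqs.~(\ref{eq:h}) and (\ref{eq:det}), this determines both the trade-off and the cloner which achieves it.

The minimiser is a trajectory of the hyperbolic Calogero-Sutherland system in imaginary time. That Gaudin eigenvalues can be read as Calogero velocities is a known duality, valid for all eigenstates \cite{mukhin,alexandrov,beketov}. Convex actions of a similar kind appear in the asymptotics of spherical integrals \cite{matytsin,guionnet}. What we add is that the Perron state corresponds to a trajectory without collisions, which minimises the convex action (\ref{eq:action}).

\subsection{Fidelities and attainable targets}

For positive weights $h$ is analytic. The fidelities of any optimal cloner form a subgradient of $h$, so they are unique and equal to
\begin{equation}
F_j=\frac{\partial h}{\partial a_j}=\frac1{M+d}\Big(M+1+\theta\pi_j+\theta\sum_{k}a_k\frac{\partial\pi_k}{\partial a_j}\Big).
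\end{equation}

Convexity also makes the solution effective. Appendix \ref{app:time} gives \emph{deterministic classical algorithms for the following tasks, with running time polynomial in $N$, $d$, $\log(1/\epsilon)$ and the bit length of the rational input.}
\begin{itemize}
\item For weights $a\geq0$, compute $h(a)$ within $\epsilon$.
\item For distinct positive weights, compute $\pi$ and any prescribed amplitude $\beta_I$ within $\epsilon$.
\item For targets $f\in[0,1]^N$, correctly assert either that $(f_j-\epsilon)_j$ is attainable or that $(f_j+\epsilon)_j$ is not.
\end{itemize}
The last task is the feasibility problem of Ref.~\cite{kay3} for single-copy fidelities.

\subsection{Numerical example}

The smallest case with $1<M<N-1$ is $2\to4$ cloning, where the formulas can be compared with the $6\times6$ matrix $K$. For qubits and $a=(4,3,2,1)$, this matrix gives $\lambda\approx25.86$ and
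\begin{equation}
\pi\approx(0.724,\,0.627,\,0.435,\,0.214),\qquad F\approx(0.96,\,0.93,\,0.82,\,0.70).
\end{equation}
Both sides of the first equation in (\ref{eq:quad}) are then close to $1.65$, and Eq.~(\ref{eq:det}) reproduces the largest amplitude $\beta_{\{1,2\}}\approx0.395$. The optimum $h\approx8.965$ should be compared with $8.75$ for the symmetric cloner. These numbers are only an illustration and are not used in the proofs.

\section{Conclusions}
\label{sec:concl}

We have solved asymmetric universal $M\to N$ cloning of pure states for single-copy fidelities, for all $M$, $N$ and $d$. The exponentially many amplitudes of the optimal cloner are determinants in $N$ occupation probabilities. These satisfy quadratic equations and are selected by a convex action, which makes the attainable region computable in polynomial time. Our results do not cover the joint fidelities of several outputs, which were also considered in Ref.~\cite{kay3}. It also remains open whether the optimal cloner can always be implemented by a quantum circuit of polynomial size.

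\appendix

\section{Reduction to spins $\frac12$}
\label{app:reduction}

Here $I+j$ and $I-i$ denote adding and removing an element, and $d_M=\binom{M+d-1}M$. Cloners correspond to Choi states $\varrho$ on $\Sym^M\otimes(\mathbb C^d)^{\otimes N}$ whose input marginal is maximally mixed. In terms of these $F_j=\tr(\varrho R_j)$, where
\begin{equation}
R_j=d_M\int d\psi\,\big(|\psi\rangle\langle\psi|^{\otimes M}\big)^T\otimes|\psi\rangle\langle\psi|_j .
\end{equation}
Before transposition the integral equals $P_{\rm sym}^{(M+1)}/d_{M+1}$. On a symmetric input, $(M+1)P_{\rm sym}^{(M+1)}$ is the identity plus the $M$ swaps of output $j$ with an input. Represent the input by bosons $b_1,\dots,b_d$. The sum of these swaps is then $\sum_{\mu\nu}b_\mu^\dagger b_\nu\otimes|\nu\rangle\langle\mu|_j$. Transposing in the occupation basis gives
\begin{equation}
R_j=\frac{1+B_j^\dagger B_j}{M+d},\qquad B_j=\sum_{\mu=1}^db_\mu\langle\mu|_j .
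\end{equation}
Hence $(M+d)h\leq\sum_ja_j+\|H\|$, with $H=\sum_ja_jB_j^\dagger B_j$.

The $B_j$ commute with each other, and $B_jB_j^\dagger=M+\theta$ on states of $M-1$ bosons. For $i\neq j$ we have $B_iB_j^\dagger=B_j^\dagger B_i+T_{ji}$, where the unitary $T_{ji}$ moves qudit $i$ to position $j$. Let $B_I=\prod_{i\in I}B_i$ for $|I|=M$. A product of $M+1$ annihilation operators vanishes, so
\begin{equation}\label{eq:BH}
B_IH=(M+\theta)\Big(\sum_{j\in I}a_j\Big)B_I+\sum_{i\in I,\ j\notin I}a_j\,T_{ji}B_{I-i+j}.
\end{equation}
The coefficients on the right are the entries of column $I$ of $K$.

For the upper bound, let $H\Psi=\|H\|\Psi$ and $u_I=\|B_I\Psi\|$. By Eq.~(\ref{eq:BH}), $\|H\|u_I\leq\sum_JK_{JI}u_J$. Multiplying by $\beta_I$ and summing gives $\|H\|\leq\lambda$, provided $u\neq0$.

To find such a $\Psi$, note that $H$ commutes with the action $\bar V^{\otimes M}\otimes V^{\otimes N}$ of $V\in U(d)$. The weight $w$ of a basis state has as its entry $w_\mu$ the number of outputs in state $\mu$ minus the number of bosons in mode $\mu$. In the top eigenspace choose a nonzero weight vector with minimal $\sum_\mu w_\mu^2$. If $w_\mu-w_\nu\geq2$, an $su(2)$ lowering operator would produce a nonzero vector with a smaller value. The entries of $w$ thus differ by at most one. They sum to $N-M>0$, so all are nonnegative.

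Since $H$ has nonnegative matrix elements, the entrywise absolute value $\Psi$ of this vector is again a top eigenvector. Each basis state in its support has $w\geq0$, and hence has $M$ outputs whose states match the bosons. The corresponding $B_I$ does not annihilate that basis state. As $B_I$ has nonnegative entries, $B_I\Psi\neq0$.

For the lower bound, let $\varphi$ be a symmetric state of $N-M$ qudits and put $\Psi_\varphi=\sum_I\beta_IB_I^\dagger\varphi$, with $\varphi$ placed on $I^c$ in each term. The operators $T_{ji}$ only relabel the qudits of $\varphi$, so the adjoint of Eq.~(\ref{eq:BH}) gives $H\Psi_\varphi=\lambda\Psi_\varphi$. The map $\varphi\mapsto\Psi_\varphi$ intertwines the $U(d)$ actions, and it is nonzero because its matrix elements are nonnegative and $\beta>0$. By Schur's lemma it is a multiple of an isometry, and the normalised projector on its range has a maximally mixed input marginal. This projector is therefore the Choi state of a cloner, which attains the bound. Finally, $B_I^\dagger\varphi=\sqrt{M!}\sum_e|e\rangle|e\rangle_I\,\varphi$, where $e$ runs over the occupation basis of $\Sym^M$. This identifies the cloner with (\ref{eq:cloner}) and proves Eq.~(\ref{eq:hlambda}).

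\section{Equations for the occupation probabilities}
\label{app:occupations}

\emph{A recursion.} -- Let $\langle\mathbf1|$ be the covector which sums all components. Its use goes back to the correspondence between the Knizhnik-Zamolodchikov and Calogero equations, see Ref.~\cite{zabrodin}. For a subset $J$, put $n_J=\prod_{k\in J}n_k$ and $\pi_J=\langle\mathbf1|n_J\beta\rangle$. Then $\pi_\emptyset=1$, and $\pi_I=\beta_I$ when $|I|=M$. Directly from Eq.~(\ref{eq:Q}),
\begin{equation}
\langle\mathbf1|G_{jk}=0,\qquad
\langle\mathbf1|n_kG_{jk}=\langle\mathbf1|\big(a_kn_j-a_jn_k+(a_j-a_k)n_jn_k\big).
\end{equation}
Applying $\langle\mathbf1|n_J$ to $Q_j\beta=\theta\pi_j\beta$, for $j\notin J$, therefore gives
\begin{equation}\label{eq:rec}
(\theta+|J|)\,\pi_{J+j}=\Big(\theta\pi_j+\sum_{k\in J}\frac{a_j}{a_j-a_k}\Big)\pi_J-\sum_{k\in J}\frac{a_k}{a_j-a_k}\,\pi_{J-k+j}.
\end{equation}
For $J=\{k\}$ this reads
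\begin{equation}
(\theta+1)\,\pi_{\{j,k\}}=\theta\pi_j\pi_k+\pi_j-\frac{a_j(\pi_j-\pi_k)}{a_j-a_k}.
\end{equation}
Summing over $k\neq j$ and using $\sum_{k\neq j}\pi_{\{j,k\}}=(M-1)\pi_j$ proves Eq.~(\ref{eq:quad}).

The same recursion holds for any joint eigenvector, with $\theta\pi_j$ in the bracket replaced by its eigenvalue. It determines the vector from its eigenvalues and $\pi_\emptyset$, so $\pi_\emptyset\neq0$ and the joint spectrum is simple. This gives the $\binom NM$ solutions mentioned in Section \ref{sec:method}.

\emph{The determinant.} -- For a polynomial $P$ put $\phi_i(P)=\theta\pi_iP(a_i)+a_iP'(a_i)$. Let $D_J$ be the ratio of $\det[\phi_i(z^m)]$ to $\Delta_J=\det[a_i^m]$, with $i\in J$ and $0\leq m<|J|$, and let $D_\emptyset=1$. In both determinants defining $D_{J+j}$ we may replace the highest monomial by $P(z)=\prod_{k\in J}(z-a_k)$. The denominator becomes $\Delta_JP(a_j)$.

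Expand the numerator along its last column, whose entries are $\phi_j(P)$ and $\phi_k(P)=a_kP'(a_k)$ for $k\in J$. By Lagrange interpolation, replacing row $k$ of $\Delta_J$ by row $j$ multiplies it by $P(a_j)/[(a_j-a_k)P'(a_k)]$. Hence
\begin{equation}
D_{J+j}=\Big(\theta\pi_j+\sum_{k\in J}\frac{a_j}{a_j-a_k}\Big)D_J-\sum_{k\in J}\frac{a_k}{a_j-a_k}\,D_{J-k+j}.
\end{equation}
Comparison with Eq.~(\ref{eq:rec}) gives $D_J=\theta(\theta+1)\cdots(\theta+|J|-1)\,\pi_J$ by induction. This proves Eq.~(\ref{eq:det}).

\emph{Ordering.} -- Let $a_j>a_k$. Consider the cone of nonnegative vectors $y$ with $y_{J+j}\geq y_{J+k}$ for all $J$ of size $M-1$ avoiding $j$ and $k$. We have
\begin{equation}
(Ky)_I=\sum_{i\in I}a_i\Big[(M+\theta-1)\,y_I+\sum_{l\notin I-i}y_{I-i+l}\Big].
\end{equation}
Compare $I=J+j$ with $I=J+k$. For $i\in J$, the two brackets are ordered term by term, after matching $l=k$ in the first with $l=j$ in the second. The remaining contributions are $a_j[(M+\theta-1)y_{J+j}+\sum_{l\notin J}y_{J+l}]$ and the same expression with $k$ in place of $j$, and these are ordered as well. Thus $K$ preserves the cone. Power iteration from the constant vector shows that $\beta$ lies in it, and summing over $J$ gives $\pi_j\geq\pi_k$.

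\emph{Widely separated weights.} -- Let $g(x)=\min_j(x_j-x_{j+1})$ and $\kappa=1/(e^{g(x)}-1)$. Take $j=M+1$ in Eq.~(\ref{eq:quad}). The left side is at least $(N-M)\pi_j$. On the right, $a_j/(a_j-a_k)$ lies in $[1,1+\kappa]$ for $k>j$ and in $[-\kappa,0]$ for $k<j$. The right side is thus at most $(N-M-1)\pi_j-\sum_{k>j}\pi_k+(N-1)\kappa$, and
\begin{equation}\label{eq:tail}
\sum_{k\leq M}(1-\pi_k)=\sum_{k>M}\pi_k\leq(N-1)\kappa .
\end{equation}

\section{Minimising the action}
\label{app:action}

Define on $\mathcal W$ the smooth vector field $p(x)=\theta\pi(x)+\rho(x)$. Since $\frac12\coth(y/2)=\frac12+1/(e^y-1)$, Eq.~(\ref{eq:tail}) gives
\begin{equation}\label{eq:pv}
|p(x)-v|_\infty\leq\frac{dN}{e^{g(x)}-1}.
\end{equation}

\emph{The field is a gradient.} -- Let $\chi$ be the unit vector along $\Gamma^{-1}\beta$. The Hellmann-Feynman theorem gives
\begin{equation}\label{eq:HF}
\theta\,\frac{\partial\pi_j}{\partial x_k}=\Big\langle\chi\Big|\frac{\partial\hat Q_j}{\partial x_k}\Big|\chi\Big\rangle .
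\end{equation}
Each pair term in Eq.~(\ref{eq:Qhat}) is symmetric in the two spins and odd in $x_{jk}$, so $\partial_k\hat Q_j=\partial_j\hat Q_k$. Also $\partial_k\rho_j=\partial_j\rho_k$. As $\mathcal W$ is convex, $v-p=\nabla W$ for some function $W$, which we will identify with the minimum of the action.

Consecutive entries of $v$ differ by at least one, so $g(x+sv)\geq g(x)+s$. By Eq.~(\ref{eq:pv}), $W(x+sv)$ has a limit as $s\to\infty$, and the limit does not depend on $x$. We normalise it to zero. Integrating Eq.~(\ref{eq:pv}) along the ray then shows that $W(x)\to0$ whenever $g(x)\to\infty$.

\emph{The Hamilton-Jacobi equation.} -- Multiply Eq.~(\ref{eq:quad}) by $\theta$ and sum over $j$. Since $(a_j+a_k)/(a_j-a_k)=\coth(x_{jk}/2)$, this gives
\begin{equation}
\theta^2\big(M-|\pi|^2\big)+\theta M(N-M)=2\theta\,\pi\cdot\rho .
\end{equation}
With $c_{jk}=\coth(x_{jk}/2)$, the addition formula reads $c_{jk}c_{jl}+c_{kj}c_{kl}+c_{lj}c_{lk}=1$. It implies $|\rho|^2=2U+N(N^2-1)/12$. On the other hand, $|v|^2=\theta^2M+\theta M(N-M)+N(N^2-1)/12$. Combining the three identities,
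\begin{equation}\label{eq:HJ}
\tfrac12|p(x)|^2=\tfrac12|v|^2+U(x).
\end{equation}

\emph{The flow has no collisions.} -- Let $X$ solve $\dot X=p(X)$ with $X(0)=x$. Suppose that at some time the smallest gap $g$ lies between particles $j$ and $j+1$. The function $q(y)=\frac12\coth(y/2)$ is decreasing and convex for $y>0$, so $q(y)-q(y+g)$ decreases with $y$. The $m$-th particle on either side of the pair is at distance at least $mg$ from it. It therefore lowers $\rho_j-\rho_{j+1}$ by at most $q(mg)-q((m+1)g)$. The pair itself contributes $2q(g)$, and the sums telescope to
\begin{equation}
\rho_j-\rho_{j+1}\geq q(jg)+q((N-j)g)\geq\coth(Ng/2).
\end{equation}
Since $\pi_j\geq\pi_{j+1}$, the smallest gap satisfies $\dot g\geq\max\{1,2/(Ng)\}$ almost everywhere. Consequently
\begin{equation}\label{eq:gaps}
g(X(t))\geq g(x)+t,\qquad g(X(t))^2\geq g(x)^2+4t/N .
\end{equation}
The field is bounded on $\{g\geq g(x)\}$, so the solution exists for all $t\geq0$. By Eq.~(\ref{eq:HJ}) and the symmetry of $\partial_kp_j$, it also obeys
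\begin{equation}\label{eq:newton}
\ddot X=\nabla U(X).
\end{equation}

\emph{Optimality.} -- For any path $Y$, Eq.~(\ref{eq:HJ}) can be rewritten as
\begin{equation}
\tfrac12|\dot Y-v|^2+U(Y)=\tfrac12|\dot Y-p(Y)|^2-\frac d{dt}W(Y).
\end{equation}
A path of finite action from $x$ satisfies $|Y(t)-x-vt|\leq(2t\mathcal A[Y])^{1/2}$, so that $g(Y(t))\to\infty$. The same holds for $X$ by Eq.~(\ref{eq:gaps}). For all these paths, integration gives
\begin{equation}
\mathcal A[Y]=W(x)+\frac12\int_0^\infty|\dot Y-p(Y)|^2\,dt .
\end{equation}
The minimum is thus $W(x)$, and it is attained only by $X$. Since $\dot X(0)=p(x)=v-\nabla W(x)$, Eq.~(\ref{eq:main}) follows.

\section{Running time}
\label{app:time}

We use the following result of convex optimisation \cite[Chapter 4]{gls}. For a convex body given with an inscribed and a circumscribed ball, the weak forms of separation, membership, linear optimisation and validity (evaluation of the support function) reduce to one another in deterministic time polynomial in the dimension and in the number of bits of data and precision.

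We first compute $W(x)$ within $\delta$ for rational $x\in\mathcal W$. Put $g_0=\min\{1,g(x)\}$ and $\Lambda=16(d+2N)$. In this part, polynomial means polynomial in $N$, $d$, $\log(1/\delta)$ and the bit length of $x$, which also bounds $\log(1/g_0)$.

\emph{Analyticity of the minimiser.} -- Fix a time $t$ and a number $0<\gamma\leq\min\{1,g(X(t))\}$. Then
\[
|\dot X(t)|_\infty\leq\theta+\tfrac N2\coth(\gamma/2)\leq(d+2N)/\gamma .
\]
For complex $z$ with $|z-X(t)|_\infty\leq\gamma/4$ we have $|\sinh(z_{jk}/2)|\geq\gamma/4$ and $|\coth(z_{jk}/2)|\leq5/\gamma$. Hence $|\nabla U(z)|_\infty\leq20N/\gamma^3$. Over a complex time of modulus at most $\gamma^2/\Lambda$, the solution of Eq.~(\ref{eq:newton}) therefore moves by at most $\gamma/16+10N\gamma/\Lambda^2\leq\gamma/8$. It stays in this polydisc and is holomorphic. With $\tau=\gamma^2/(8\Lambda)$, Cauchy's estimate gives
\begin{equation}\label{eq:cauchy}
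X(t+s\tau)=X(t)+\sum_{l\geq1}c_ls^l,\qquad|c_l|_\infty\leq\frac\gamma8\,8^{-l}.
\end{equation}

\emph{A mesh.} -- Starting from $t_0=0$, let $\gamma_n$ be the largest power of two not exceeding $\min\{1,(g_0^2+4t_n/N)^{1/2}\}$. Put $\tau_n=\gamma_n^2/(8\Lambda)$ and $t_{n+1}=t_n+\tau_n$. By Eq.~(\ref{eq:gaps}), the expansion (\ref{eq:cauchy}) applies at $t_n$ with $\gamma=\gamma_n\geq g_0/2$. As long as $g_0^2+4t_n/N<1$, this quantity grows by a factor at least $1+1/(8N\Lambda)$ per step. Afterwards the step is $1/(8\Lambda)$. A time $t_L\geq t_*\geq2$ is thus reached after $L=O(N\Lambda\log(2/g_0)+\Lambda t_*)$ steps.

\emph{A finite convex program.} -- For a degree $r$ and vectors $c_{nl}\in\mathbb R^N$, define a continuous path by $Y(0)=x$,
\begin{equation}
Y(t_n+s\tau_n)=Y(t_n)+\sum_{l=1}^rc_{nl}s^l,\qquad0\leq s\leq1,\quad0\leq n<L,
\end{equation}
and $\dot Y=v$ after $t_L$. We restrict the coefficients to the rational polytope $\mathcal P$ given by
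\begin{equation}
|c_{nl}|_\infty\leq\frac{\gamma_n}4\,8^{-l},\qquad g(Y(t_n))\geq\frac{\gamma_n}2\quad(1\leq n\leq L).
\end{equation}
For complex $|s|\leq2$ the polynomial increment is at most $\gamma_n/12$, so all gaps have real part at least $\gamma_n/3$. In particular $Y$ stays in $\mathcal W$. The path is affine in the coefficients, so $\mathcal A[Y]$ is a convex function on $\mathcal P$, bounded below by $W(x)$.

On each step, the integrand and its derivatives with respect to the coefficients are holomorphic in $|s|\leq2$, with bounds polynomial in $N$, $d$, $r$ and $1/g_0$. Their Taylor series in $s$ converge geometrically on $[0,1]$. The part after $t_L$ is explicit,
\begin{equation}\label{eq:ray}
\int_{t_L}^\infty U(Y)\,dt=\sum_{j<k}\frac1{(v_j-v_k)\big(e^{Y_j(t_L)-Y_k(t_L)}-1\big)}.
\end{equation}
The value and gradient of $\mathcal A$ on $\mathcal P$ can thus be computed in time polynomial in the size of the program and the number of bits required. This provides weak separation for its epigraph, truncated from above.

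\emph{Accuracy.} -- Take for $c_{nl}$ the Taylor coefficients (\ref{eq:cauchy}) of $X$ at $t_n$. On step $n$ we then have $|\dot Y-\dot X|_\infty\leq4^{-r}\gamma_n/\tau_n$, and so $|Y-X|_\infty\leq L\,4^{-r}$ on $[0,t_L]$. Once $L\,4^{-r}<g_0/16$, these coefficients form an interior point of $\mathcal P$.

Between the two paths, the integrand of Eq.~(\ref{eq:action}) has a Lipschitz constant polynomial in $N$, $d$ and $1/g_0$. Moreover $g(Y(t_L))\geq t_*-1$ by Eq.~(\ref{eq:gaps}), so the sum (\ref{eq:ray}) is $O(N^2e^{-t_*})$. It follows that $\mathcal A[Y]\leq W(x)+\delta/2$ for suitable
\[
t_*=O\big(\log(N/\delta)\big),\qquad r=O\big(\log(NdL/(g_0\delta))\big).
\]
The program has polynomial size, and its minimum lies between $W(x)$ and $W(x)+\delta/2$. The quoted result then gives $W(x)$ within $\delta$ in polynomial time.

\emph{The three tasks.} -- By Eqs.~(\ref{eq:Qhat}) and (\ref{eq:HF}), the first derivatives of $\pi$ and the second derivatives of $W$ are $O(N(1+g^{-2}))$. A difference quotient of $W$ with step $s\leq g/2$ thus approximates $\partial_jW$ with error $O(Ns(1+g^{-2})+\delta/s)$.

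For distinct positive rational weights, $\log(1/g)$ is bounded by a polynomial in their bit length. We may therefore round $\log a_j$ to rationals and choose $s$ and $\delta$, all with polynomially many bits, so that Eq.~(\ref{eq:main}) gives $\pi$ to any required precision. Eqs.~(\ref{eq:h}) and (\ref{eq:det}) then give $h$ and $\beta_I$, losing only polynomially many bits.

General weights $a_1\geq\dots\geq a_N\geq0$ are first replaced by $a_j+(N+1-j)\epsilon/(2N^2)$. This makes them distinct and positive, and changes $h$ by at most $\epsilon/2$.

Finally, the attainable vectors with all $f_j\geq-1$ form a convex body which contains $[-1,0]^N$ and is contained in $[-1,1]^N$. Its support function at $c=c_+-c_-$, split into positive and negative parts, is $h(c_+)+\sum_j(c_-)_j$. We can evaluate this function in polynomial time, so the quoted result provides weak membership. For $\epsilon<1$, weak membership asserts either that $f$ lies within $\epsilon$ of the body or that the $\epsilon$-ball around $f$ is not contained in it. In the first case $(f_j-\epsilon)_j$ is attainable, and in the second $(f_j+\epsilon)_j$ is not.

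\end{document}
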